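# HEAVY QUARK HADROPRODUCTION IN THE $k_T$-FACTORIZATION APPROACH BEYOND THE BORN APPROXIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We sum to all orders in $\alpha_s$ the two leading towers of logarithms $\ln(q_T/m)$ in the vertex for heavy quark production by two off-shell gluons. This vertex has so far been known only in the Born approximation, where its Mellin transform has a triple pole that dominates at high energy. We obtain a closed formula with running coupling and full colour, and the two highest poles in every order. The result fixes the arguments of the couplings and the large-$q_T$ behaviour of the cut-off in the unintegrated gluon distribution. It shows that the known splitting of the triple pole by energy-dependent corrections is a double counting. For frozen coupling, the growth exponent of the inclusive cross section exceeds the BFKL one by $\frac74\zeta(3)\bar\alpha_s^2$ at weak coupling.

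## 1 Introduction

Charm and beauty production at colliders probes gluons with very small momentum fractions $x$ at scales where perturbation theory still applies. In the parton model, with on-shell incident gluons, the total cross section is known to NNLO [1]. At small $x$, however, the gluon transverse momenta $q_1,q_2$ can be comparable to the quark mass $m$ or much larger. The $k_T$-factorization approach [2–5] keeps them. It expresses the cross section through two unintegrated gluon distributions and an off-shell vertex $g^*g^*\to Q\bar Q$.

Shabelski and Shuvaev [6] compared this approach with Tevatron and HERA data and extrapolated it to the LHC. They used the Born vertex with couplings $\alpha_s(q_1^2)\alpha_s(q_2^2)$ and the Kimber–Martin–Ryskin distributions [7], whose cut-off $\Delta$ they selected from the data. Later work has improved the distributions [8] and extended small-$x$ resummation to differential cross sections [9]. NLO vertices exist for a central jet [10] and for quarkonium with one off-shell gluon [11]. For an open heavy quark pair the doubly off-shell vertex is, as far as we know, available only in the Born approximation.

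This matters most in the region $q_1\sim q_2\gg m$, which takes over as the energy grows. There the Born vertex contains $\ln^2(q^2/m^2)$, and its Mellin transform has a triple pole [3, 12, 13]. Ball [14] studied this singularity with running coupling and stressed that it is unstable, since energy-dependent corrections split it in two. Each further order in $\alpha_s$ adds two more logarithms, and these were not included. Here we sum them, together with the next tower.

The tools come from jet physics. The heavy quark multiplicity of a jet was found by Mueller and Nason [15] and extended to the second tower by Seymour [16], using the gluon multiplicity of Ref. [17]. We use the dipole form of this cascade [18, 19]. In $Z$ decays it raises the secondary charm fraction from about 0.9% to 2.0% [16]. Jet multiplicities have also been attached to small-$x$ gluons in studies of hadron production [20]. What is new here is the resummed heavy quark vertex, with its scales fixed to the accuracy of the second tower, and its consequences.

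Sect. 2 recalls the Born vertex and states the result, which is derived in Sect. 3. Its poles are computed in Sect. 4. The cut-off is discussed in Sect. 5 and the high energy limit in Sect. 6.

## 2 Heavy quark production by two off-shell gluons

Let $N$ be the number of colours, $V=N^2-1$, $C_F=V/2N$, $a=\alpha_s/2\pi$ and $\bar\alpha_s=2Na$. The inclusive cross section at a central rapidity $y$ is

$$
\frac{d\sigma}{dy}=\int\frac{d^2q_1}{\pi q_1^2}\,\frac{d^2q_2}{\pi q_2^2}\,f_1(q_1)\,f_2(q_2)\,\Sigma(q_1,q_2). \tag{1}
$$

It counts pairs, so an event with two pairs contributes twice. The unintegrated distributions are normalized so that $f\simeq\partial(xg)/\partial\ln q^2$ at small $x$. The function $f_1$ contains the radiation with rapidity above $y$, and $f_2$ the radiation below $y$. The heavy flavour is active in them for $q\gg m$.

We write $k=q_1+q_2$, denote the pair mass by $W$, and set $M^2=k^2+W^2$. The Mellin transform of the vertex is

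$$
H(\gamma_1,\gamma_2)=m^2\int\frac{d^2q_1}{\pi q_1^2}\frac{d^2q_2}{\pi q_2^2}\Big(\frac{q_1^2}{m^2}\Big)^{\gamma_1}\Big(\frac{q_2^2}{m^2}\Big)^{\gamma_2}\Sigma,\qquad \delta=1-\gamma_1-\gamma_2 . \tag{2}
$$

Both $\gamma_i$ are kept inside the strip $0<{\rm Re}\,\gamma_i<1$. The Born result of Ball and Ellis (Eq. (3.12) of Ref. [13]) is $H_s+H_r$, where

$$
H_s=\frac{4\pi N\alpha_s^2}{V}\,\frac{B(2+\delta,2+\delta)}{\delta}\,\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma^2(\delta)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}, \tag{3}
$$

$$
H_r=\frac{\pi\alpha_s^2}{V}\frac{B(\gamma_1,1-\gamma_1)B(\gamma_2,1-\gamma_2)}{\delta}\left[4NB(2+\delta,2+\delta)-\frac2N\,\frac{\Gamma(2-\gamma_1)\Gamma(2-\gamma_2)\Gamma(1+\delta)(2+5\delta+3\gamma_1\gamma_2)}{\Gamma(4-2\gamma_1)\Gamma(4-2\gamma_2)}\right]. \tag{4}
$$

At $\delta=0$ the remainder $H_r$ has only a simple pole. The triple pole is in $H_s$, which is the transform of the gluon splitting term

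$$
\Sigma_s=\frac{8\pi^3N}{V}\int_{4m^2}^\infty\frac{dW^2}{W^2}\,r(W^2)\,\frac{a^2}{M^2},\qquad
r=\frac13\Big(1+\frac{2m^2}{W^2}\Big)\sqrt{1-\frac{4m^2}{W^2}} . \tag{5}
$$

This follows from three standard integrals, the second taken at $\lambda=0$:

$$
\int\frac{d^2q}{\pi}(q^2)^{\gamma_1-1}\big((k-q)^2\big)^{\gamma_2-1}=C\,(k^2)^{-\delta},\qquad
C=\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(\delta)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)\Gamma(1-\delta)}, \tag{6}
$$

$$
\int_0^\infty\frac{dk^2}{M^2}(k^2)^{-\delta}\Big(\frac{M^2}{W^2}\Big)^{\lambda}=(W^2)^{-\delta}\,\frac{\Gamma(1-\delta)\Gamma(\delta-\lambda)}{\Gamma(1-\lambda)}, \tag{7}
$$

$$
\int_{4m^2}^\infty\frac{dW^2}{W^2}\,r\,\Big(\frac{m^2}{W^2}\Big)^{\delta}=\frac{2B(2+\delta,2+\delta)}{\delta}=\frac1{3\delta}\Big(1-\frac53\delta+\dots\Big). \tag{8}
$$

Let $\Sigma_r$ be the Born vertex minus $\Sigma_s$. **Our main result is**

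$$
\boxed{\;\Sigma=\Sigma_r+\frac{8\pi^3N}{V}\int_{4m^2}^\infty\frac{dW^2}{W^2}\,r(W^2)\,\frac{a(M^2)\,a(W^2)}{M^2}\;G(M^2,W^2).\;} \tag{9}
$$

Eq. (9) contains the complete Born vertex. In each order $\alpha_s^{j+2}$ it gives the poles $\delta^{-2j-3}$ and $\delta^{-2j-2}$ of $H$ exactly.

To define $G$, put $t=\ln(M^2/\Lambda^2)$, $t_0=\ln(W^2/\Lambda^2)$ and $a(t)=1/(bt)$. Then

$$
G(t,t_0)=1+\int_{t_0}^tdt'\,a(t')\Big\{\big[N(t-t')-b_1\big]G(t',t_0)-b_2\Big\}, \tag{10}
$$

$$
b=\frac{11N}6-\frac{n_f}3,\qquad b_1=\frac{11N}6+\frac{n_f}{3N^2},\qquad b_2=\frac{2n_fC_F}{3N}, \tag{11}
$$

where $n_f$ includes the heavy flavour. With $\nu=b_1/b$, $v=2\sqrt{Nt/b}$ and $v_0=2\sqrt{Nt_0/b}$, the solution is

$$
\begin{aligned}
G(t,t_0)&=G_0(t,t_0)-b_2\int_{t_0}^td\tau\,a(\tau)\,G_0(t,\tau),\\
G_0(t,t_0)&=v\,(v_0/v)^{\nu}\big[I_{\nu+1}(v)K_\nu(v_0)+K_{\nu+1}(v)I_\nu(v_0)\big].
\end{aligned} \tag{12}
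$$

Indeed, for $b_2=0$ two differentiations turn Eq. (10) into $tG''+\nu G'-(\nu/t+N/b)G=0$, with $G=1$ and $G'=-\nu/t_0$ at $t=t_0$. This is solved by $G_0$, and the $b_2$ term follows by superposition. To our accuracy $G$ is the gluon multiplicity of Ref. [17].

The derivation uses three standard inputs.

1. One Reggeized gluon is exchanged on each side of the vertex. This is the defining assumption of Eq. (1), and we do not prove it beyond the orders where it is established.
2. A gluon whose transverse momentum is small compared with the momentum transfers is emitted by the eikonal current of the harder particles [21].
3. Collinear splittings are given by the DGLAP kernels, with $\alpha_s$ taken at the relative transverse momentum, and are not resolved by radiation at larger angles [22].

## 3 Pair production in the gluon cascade

For $\gamma_i$ inside the strip, the poles at $\delta=0$ come from $q_1\sim q_2\sim Q\gg m$. A term $L^j/Q^2$ in the azimuthal average of $\Sigma$, with $L=\ln(Q^2/m^2)$, gives a pole of order $j+1$. We therefore count $aL^2$ as of order one, keep relative corrections $aL\sim1/L$, and drop those of relative order $a$. Both incident gluons are far off shell, so the logarithms of $m$ come from soft and collinear partons in the final state.

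Consider first a set of massless partons with momenta $p_i$ and colour charges $T_i$, $\sum T_i=0$. A soft pair of total momentum $P$ couples to the conserved current $J=g_s\sum T_i\,p_i/(p_iP)$. We have

$$
-J^2=g_s^2\sum_{i<j}(-T_i\cdot T_j)\,\frac4{M_{ij}^2},\qquad M_{ij}^2=\frac{2(p_iP)(p_jP)}{(p_ip_j)},
$$

where $M_{ij}$ is the transverse mass of the pair in the rest frame of the dipole $ij$. The integral over the relative momentum of the quarks gives $a\,r\,dW^2/W^2$. In the dipole frame $d^3P/[2E(2\pi)^3]=dy\,dM^2/16\pi^2$, with $M>W$. The number of directly emitted pairs is thus

$$
\sum_{i<j}(-T_i\cdot T_j)\int d\Phi_{ij}\,n_0(M^2),\qquad
d\Phi_{ij}=2a\,dy\,\frac{dM^2}{M^2},\qquad
n_0(M^2)=\int_{4m^2}^{M^2}\frac{dW^2}{W^2}\,a\,r . \tag{13}
$$

No collinear approximation has been made. By Eq. (8), $n_0\simeq\frac a3[\ln(M^2/m^2)-\frac53]$ at large $M$, and the constant is needed for the second tower. The same measure $d\Phi_{ij}$ describes the emission of a real gluon of transverse momentum $M$.

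Suppose now that the radiation below some scale produces a mean number of pairs of the form $O=\sum_{i<j}(-T_i\cdot T_j)\,u_{ij}$. Add one gluon $g$ at that scale, real or virtual. The change in $O$ is

$$
\delta O=\frac14\sum_{l\ne h}\int d\Phi_{lh}\,[T_l^c,[T_h^c,O]]-\frac i2\sum_{l\ne h}\sum_j\int d\Phi_{lh}\,f^{dce}\,T_l^cT_j^dT_h^e\,u_{jg}. \tag{14}
$$

The double commutator is what remains of the real–virtual cancellation. The second term is the radiation involving the new gluon.

In the first term the dipole $ij$ contributes only for $\{l,h\}=\{i,j\}$, and $[T_i^c,[T_j^c,T_i\cdot T_j]]=-N\,T_i\cdot T_j$. In the second term, contributions with $j\ne l,h$ are antisymmetric in $l,h$ and cancel. For $j=l$ we use $f^{dce}T^cT^d=-\frac i2NT^e$, and similarly for $j=h$. Hence

$$
\delta O=\sum_{i<j}(-T_i\cdot T_j)\int d\Phi_{ij}\,\frac N2\,(u_{ig}+u_{gj}-u_{ij}). \tag{15}
$$

The dipole form is therefore preserved at finite $N$, as is known for linear observables [23].

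It follows by induction that

$$
u_{ij}=\int d\Phi_{ij}\,n(M^2), \tag{16}
$$

with one function $n$ for all dipoles. It is the number of pairs due to a gluon of transverse momentum $M$. Eq. (13) starts the induction with $n=n_0$. For the inductive step, note that a dipole of squared mass $s_{ij}$ offers a softer emission $M'$ the rapidity interval $\ln(s_{ij}/M'^2)$. Since $s_{ig}s_{gj}/s_{ij}=M^2$,

$$
\frac N2(u_{ig}+u_{gj}-u_{ij})=N\int^{M^2}\frac{dM'^2}{M'^2}\,a(M'^2)\,\ln\frac{M^2}{M'^2}\;n(M'^2). \tag{17}
$$

This depends on $M$ only, as required. The contributions near the directions of $i$ and $j$ cancel in the difference. The extra radiation thus lies within a finite rapidity distance of $g$.

At the two dipole ends attached to $g$, the eikonal current must be replaced by the full splitting functions. When the daughters have comparable energies, their yields can be taken at the scale $M'$, with relative error $1/L$. A splitting into two gluons then adds $2n-n$ pairs, and a splitting into quarks adds $2n_q-n$. The weights are

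$$
\int_0^1dz\Big[\tfrac12P_{gg}(z)-\frac Nz-\frac N{1-z}\Big]=-\frac{11N}6,\qquad
\frac{n_f}2\int_0^1dz\,[z^2+(1-z)^2]=\frac{n_f}3 .
$$

The quark yield $n_q$ is needed only in the double logarithmic approximation. A quark has no direct term, and its soft radiation is that of a gluon times $C_F/N$. So $n_q=(C_F/N)(n-n_0)$. Collecting the terms and using $1-2C_F/N=1/N^2$, we find

$$
n(t)=n_0(t)+\int^tdt'\,a(t')\Big\{\big[N(t-t')-b_1\big]n(t')-b_2\,n_0(t')\Big\}. \tag{18}
$$

By linearity $n(M^2)=\int^{M^2}(dW^2/W^2)\,a(W^2)\,r\,G(M^2,W^2)$, with $G$ given by Eq. (10).

It remains to place the cascade in the high energy event. The cross section for a momentum $q$ to be transferred across the rapidity $y$, and the Lipatov vertex for emitting a gluon there, are [2]

$$
\sigma_h(y)=\frac{4\pi^3}V\int\frac{d^2q}{\pi q^4}\,f_1(q)f_2(q),\qquad \Sigma_g=\frac{8\pi^3N}{V}\,\frac a{k^2}. \tag{19}
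$$

There are two cases.

*No hard gluon is near $y$.* Radiation with $M\ll Q$ sees all forward particles as one charge $A$ and all backward particles as one charge $B$. By colour conservation these are the charges of the exchanged gluon, so $-T_A\cdot T_B=N$. By Eq. (16) the yield per unit rapidity is $\sigma_h\,2N\int a\,n\,dM^2/M^2$. This is just Eq. (1) with $\Sigma=\Sigma_g\,n$, evaluated at $k\ll Q$.

*A gluon with $k\sim Q$ is near $y$.* It is produced with the vertex $\Sigma_g$. The three adjoint charges $A,g,B$ have $-T_i\cdot T_j=N/2$ for each pair. Their radiation exceeds that of the dipole $AB$, already counted, by $\frac N2(u_{Ag}+u_{gB}-u_{AB})$. This is again the combination (17). With its own splitting and the collinear terms, the hard gluon therefore also brings $n(k^2)$ pairs.

The other hard gluons of the ladders are far away in rapidity, and their extra radiation stays near them. So the single expression $\Sigma_g\,n$ covers both cases. We insert $n$, integrate over $M^2=k^2+W^2$ at fixed $W$, and obtain the second term of Eq. (9). The distinction between $M$ and $k$ in the distributions matters only for $W\sim Q$, where no logarithm arises. The lowest order of this term is exactly $\Sigma_s$, and $\Sigma_r$ restores the rest of the Born vertex. This establishes Eq. (9).

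The omitted terms all lie below the second tower.

- The two-loop soft coupling, non-logarithmic corrections to $\Sigma_g$, and two hard gluons at nearby rapidities each cost a factor $a$ with no logarithm.
- Two successive gluons with comparable energies and angles lose two logarithms. So does a change of the ordering condition by a finite factor, since the integrand of Eq. (17) vanishes at $M'=M$.
- Coulomb phases enter in pairs and cost $a^2L^2$.
- A mass-independent redefinition of $f_i$ multiplies $H$ by a factor $1+O(a)$ that is regular at $\delta=0$.

Two checks are available beyond the Born limit. For a light quark dipole of squared mass $s$, the rapidity interval is $\ln(s/M^2)-\frac32$. With $L=\ln(s/m^2)$, Eq. (13) then gives

$$
\frac{C_F}2\Big(\frac{\alpha_s}\pi\Big)^2\Big(\frac{L^3}{18}-\frac{19L^2}{36}\Big), \tag{20}
$$

which are the two leading terms of the exact result [24]. Next, the $n_f$ dependence cancels from the first correction to $a(M^2)G/a(W^2)$, because $b+b_1+b_2=11N/3$. The quark loops thus combine into $a^2(W^2)$, as they must for a dressed $s$-channel gluon.

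## 4 The poles of the vertex in all orders

In this section $L=\ln(M^2/m^2)$ and $a=a(m^2)$. From Eqs. (6) and (9),

$$
H-H_r=\frac{8\pi^3N}V\,C\int dL\,e^{-\delta L}\,a(L)\,n(L). \tag{21}
$$

We have replaced $(k^2)^{-\delta}$ by $(M^2)^{-\delta}$. This matters only at $M\sim W$ and gives a relative error $O(\delta^2)$. Expanding the gamma functions, we have

$$
C=\frac1\delta\big[1+\delta\,\chi(\bar\gamma)+O(\delta^2)\big],\qquad
\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma),\qquad
\bar\gamma=\frac{1+\gamma_1-\gamma_2}2 .
$$

Under the Laplace transform the running coupling becomes $a(1+ba\,\partial_\delta)$. Eqs. (8) and (18) give

$$
\tilde n=\tilde n_0+\frac{Na}{\delta^2}(1+ba\,\partial_\delta)\tilde n-\frac a\delta(b_1\tilde n+b_2\tilde n_0),\qquad
\tilde n_0=\frac a{3\delta^2}\Big(1-\frac53\delta-\frac{ba}\delta\Big).
$$

Put $D=\delta^2-Na$. The leading solution is $a/3D$, and one iteration gives

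$$
\tilde n=\frac a3\left\{\frac1D-\frac{5\delta}{3D}-a\left[\frac{b+b_2}{\delta D}+\frac{b_1\delta}{D^2}+\frac{2Nab\,\delta}{D^3}\right]\right\}. \tag{22}
$$

The factor $a(L)$ in Eq. (21) adds $-2ab\,\delta/D^2$ inside the braces. The two leading towers are therefore

$$
H\simeq\frac{2\pi N\alpha_s^2}{3V}\left\{\frac1{\delta D}+\frac{\chi(\bar\gamma)-\frac53}D-a\left[\frac{b+b_2}{\delta^2D}+\frac{b_1+2b}{D^2}+\frac{2Nab}{D^3}\right]\right\}. \tag{23}
$$

Order by order this reads

$$
H\simeq\frac{2\pi N\alpha_s^2}{3V}\sum_{j\ge0}(Na)^j\left[\frac1{\delta^{2j+3}}+\frac{c_j}{\delta^{2j+2}}\right], \tag{24}
$$

$$
c_0=\chi(\bar\gamma)-\frac53,\qquad c_j=c_0-\frac{jb_1+(j^2+j+1)b+b_2}N\quad(j\ge1). \tag{25}
$$

The term $j=0$ agrees with Eq. (3). The term $j=1$ gives the leading singularities of the unknown NLO vertex:

$$
H^{\rm NLO}=\frac{N^2\alpha_s^3}{3V}\left[\frac1{\delta^5}+\frac{\chi(\bar\gamma)-9+2n_f/(3N)}{\delta^4}+O(\delta^{-3})\right]. \tag{26}
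$$

For frozen coupling the transform of Eq. (9) can be done exactly. The Laplace transform of Eq. (10) is $(\lambda-b_2a)/(\lambda^2+b_1a\lambda-Na)$, so $G=\sum_\pm A_\pm(M^2/W^2)^{\lambda_\pm}$ with

$$
\lambda_\pm=\frac{-b_1a\pm\sqrt{b_1^2a^2+4Na}}2,\qquad A_\pm=\pm\frac{\lambda_\pm-b_2a}{\lambda_+-\lambda_-}. \tag{27}
$$

Eqs. (6)–(8) then give the resummed form of the Ball–Ellis formula,

$$
H=H_r+H_s\sum_\pm A_\pm\frac{\Gamma(\delta-\lambda_\pm)}{\Gamma(\delta)\,\Gamma(1-\lambda_\pm)}. \tag{28}
$$

The first singularity met as $\delta$ decreases is now a simple pole at $\delta=\lambda_+\simeq\sqrt{\bar\alpha_s/2}$. The Born triple pole is the first term in the expansion of this structure.

## 5 The cut-off in the unintegrated gluon distribution

The distribution used in Ref. [6] is

$$
f(x,q,\mu)=T_g\,\frac{\alpha_s}{2\pi}\sum_p\int_x^\Delta dz\,P_{gp}(z)\,X_p(x/z,q^2), \tag{29}
$$

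where $X_p$ is the momentum density of parton $p$ and $T_g$ is the Sudakov factor. It is evaluated at $x_{1,2}=Me^{\pm y}/\sqrt s$, with $\mu=M$ or $M/2$. Four cut-offs were tried,

$$
\Delta=1-\frac q\mu,\qquad\frac\mu{\mu+q},\qquad\frac\mu{\sqrt{\mu^2+q^2}},\qquad\frac\mu{\sqrt{\mu^2+q^2+\mu q}}, \tag{30}
$$

and the data favoured the last.

The leading pole comes from $M\ll q$. We set $T_g=1$ there, as is customary. For small $\Delta$ only the $1/z$ part of $P_{gp}$ matters, and

$$
f\simeq F(x/\Delta,q),\qquad F(x,q)=\frac{\alpha_s}\pi\sum_pC_p\int_x^1\frac{dx'}{x'}\,X_p(x',q^2), \tag{31}
$$

with $C_p=N$ or $C_F$. In Sect. 3 the soft pair factorized from $\sigma_h(y)$, which does not depend on $M$. So $x/\Delta$ cannot depend on $M$ either. For $\mu\propto M$ this requires

$$
\Delta\propto\mu/q\qquad(q\gg\mu).
$$

Then $x/\Delta\sim qe^{\pm y}/\sqrt s$, which is the rapidity ordering assumed in Eq. (1). The last three choices in Eq. (30) satisfy this condition. The first one removes the region $q>\mu$ and with it the leading pole.

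This also explains the instability of the triple pole. Take $\Delta=(\mu/q)^\eta$ and $F\propto x^{-\omega}(q^2)^\gamma$. Let $L=\ln(M^2/m^2)$ and $L_Q=\ln(Q^2/m^2)$. The product $f_1f_2$ acquires the factor $\exp[-\omega(1-\eta)L-\omega\eta L_Q]$. In the Born approximation $n\propto L$, so the leading singularity is

$$
\int_0^\infty dL\,L\,e^{-\omega(1-\eta)L}\int_L^\infty dL_Q\,e^{-(\delta+\eta\omega)L_Q}=\frac1{(\delta+\eta\omega)(\delta+\omega)^2}. \tag{32}
$$

Without a cut-off ($\eta=0$) we recover the split pole $1/[\delta(\delta+\omega)^2]$ of Refs. [13, 14]. In that case each ladder extends a distance $\ln(Q/M)$ beyond the rapidity of the pair, and the overlap is counted twice.

For $\eta=1$ the singularity is $1/(\delta+\omega)^3$ and there is no splitting. The common shift only reflects the change of variable from $y$ to $x$, since $x^{-\omega}(q^2)^\gamma\propto(q^2)^{\gamma-\omega/2}$ at fixed rapidity. The mechanism is the angular ordering factor found by Ciafaloni for massless impact factors [25]. Since $\omega\sim\alpha_s$, a wrong value of $\eta$ would spoil the second tower.

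The last three cut-offs differ from each other only below the second tower. They can still be tested against an exact matrix element. Consider the order $\alpha_s^3$ in the $gg$ channel at $m\ll W\ll k$, where the pair comes from a gluon produced in $gg\to gg$. Put $w=z(1-z)$ and $X=xg$. Then $d\hat\sigma/d\hat t=(9\pi\alpha_s^2/2k^4)(1-w)^3$ and $P_{gg}=6(1-w)^2/w$. Apart from the common factor $(9\pi\alpha_s^2/2k^4)\,a\,r\,dW^2/W^2$, the two results for $d\sigma/dy\,dk^2$ are

$$
\begin{aligned}
\text{exact:}&\quad\int_0^{1/2}dz\,\frac{(1-w)^3}w\,X\Big(\frac{x_1}z\Big)X\Big(\frac{x_2}{1-z}\Big)+(1\leftrightarrow2),\\
\text{Eq. (29):}&\quad\int_0^{\Delta}dz\,\frac{(1-w)^2}w\,X\Big(\frac{x_1}z\Big)X(x_2)+(1\leftrightarrow2).
\end{aligned} \tag{33}
$$

For any non-increasing $X$, the second line exceeds the first whenever $\Delta\ge\frac12$, and the excess grows with $\Delta$. At $\mu=M\simeq q$ the three cut-offs equal $\frac12$, $1/\sqrt2$ and $1/\sqrt3$. All three overestimate this contribution. The angular ordering cut-off $\mu/(\mu+q)$ is closer to it than the one favoured by the data.

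## 6 Heavy quark production at very high energy

First let the coupling be frozen and small, so that $0<\lambda_+<1$ and $A_+>0$. At $y=0$ the BFKL distributions [26] are

$$
f_i(q)=\int\frac{d\gamma}{2\pi i}\,\phi_i(\gamma)\Big(\frac{q^2}{m^2}\Big)^\gamma e^{\bar\alpha_s\chi(\gamma)Y/2}, \tag{34}
$$

where $Y$ is the total rapidity interval. We take $\phi_i$ analytic and polynomially bounded in the strip, and positive for real $\gamma$. The cross section is then a double Mellin integral of $\phi_1\phi_2H$, taken at ${\rm Re}\,\delta>\lambda_+$.

Fix ${\rm Re}\,\gamma_1=\gamma_*=(1-\lambda_+)/2$ and move the $\gamma_2$ contour slightly to the right of ${\rm Re}\,\gamma_2=\gamma_*$. It crosses the pole of Eq. (28) at $\delta=\lambda_+$. The representation

$$
\chi(\gamma)=\int_0^1dx\,\frac{x^{\gamma-1}+x^{-\gamma}-2}{1-x}
$$

shows that ${\rm Re}\,\chi(\gamma)<\chi({\rm Re}\,\gamma)$ for non-real $\gamma$, and that $\chi$ decreases on $(0,\frac12)$. The shifted integral therefore grows with an exponent below $\bar\alpha_s\chi(\gamma_*)$.

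In the residue, $\gamma_2$ is the complex conjugate of $\gamma_1$. The exponent is $\bar\alpha_sY\,{\rm Re}\,\chi(\gamma_1)$, with a single Gaussian maximum at $\gamma_1=\gamma_*$, where the residue does not vanish. Hence

$$
\frac{d\sigma}{dy}\Big|_{y=0}\simeq{\rm const}\cdot\frac{e^{\omega_QY}}{\sqrt Y},\qquad\omega_Q=\bar\alpha_s\,\chi\Big(\frac{1-\lambda_+}2\Big). \tag{35}
$$

The Born vertex gives the pomeron exponent $\omega_P=4\ln2\,\bar\alpha_s$ instead. Using $\chi(\frac12+\epsilon)=4\ln2+14\zeta(3)\epsilon^2+O(\epsilon^4)$ and Eq. (27), we obtain

$$
\omega_Q-\omega_P=\frac74\,\zeta(3)\,\bar\alpha_s^2\left[1-\frac{b_1}N\sqrt{\frac{\bar\alpha_s}2}+O(\bar\alpha_s)\right]. \tag{36}
$$

The next-to-leading BFKL kernel shifts both exponents equally to this accuracy. The difference (36) is of the same order as that shift, and the Born vertex misses it. The mean number of pairs per unit rapidity in a one-pomeron event thus grows as a power of the energy.

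With running coupling Eq. (36) does not apply, but the Born vertex still fails at large $Q$. The density of pairs in events with momentum transfer $Q$ is $\rho=2N\int^{Q^2}a\,n\,dM^2/M^2$. For $t=\ln(Q^2/\Lambda^2)\to\infty$ we have $G\propto v^{1/2-\nu}e^v$ from Eq. (12). Therefore

$$
\rho\propto t^{-(2\nu+1)/4}\exp\!\big(2\sqrt{Nt/b}\,\big),\qquad\rho_{\rm Born}\simeq\frac N3\,a^2(Q^2)\ln^2\frac{Q^2}{m^2}\to\frac N{3b^2}, \tag{37}
$$

where $\rho_{\rm Born}$ is computed with the couplings of Ref. [6]. The Born density tends to a constant, while the resummed density grows faster than any power of $\ln Q$.

A saddle-point estimate shows that this region is reached with DGLAP distributions as well. In the double logarithmic limit the weight in $\sigma_h$ is $\exp(\sqrt{8\xi Y}-t)$, with $\xi\simeq(2N/b)\ln t$. Its maximum lies at $t\simeq\sqrt{8NY/(b\ln Y)}$, which grows without bound. Neither this estimate nor Eq. (35) includes gluon saturation.

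## 7 Conclusion

We have extended the heavy quark vertex of the $k_T$-factorization approach beyond the Born approximation. Eq. (9) sums the two leading towers of gluon splitting logarithms, and Eqs. (24)–(26) give their coefficients in every order. The same vertex applies to resolved photoproduction. The direct photoproduction vertex has no $s$-channel gluon at lowest order and was not considered.

Two choices left open in Born calculations are now constrained. The couplings in the splitting term are $\alpha_s(M^2)\alpha_s(W^2)$, and the cut-off must fall as $\mu/q$ at large $q$. With this cut-off the triple pole does not split. The higher orders then change the asymptotic energy dependence of the cross section, Eqs. (35)–(37).

We have made no numerical comparison with data. At present colliders the logarithms are moderate, and the second tower is large and negative: $c_1\simeq-5.3$ for $\bar\gamma=\frac12$ and $n_f=4$. The size of the correction there has to be found by inserting Eq. (9) into Eq. (1). Fixing the cut-off at $q\sim\mu$ in general requires the remaining terms of the NLO vertex, for which Eq. (26) provides a check.
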